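\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Rigid complete graphs and monochrome trees]{Rigid complete graphs and monochrome spanning trees for polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete graph on $2d$ vertices is shown to have an isostatic placement for every polyhedral norm on $\bR^d$. This settles the polyhedral case of a conjecture of Dewar, Kitson and Nixon. The rigid complete bipartite graphs in $\ell_\infty^d$ are also determined. A problem of Clinch and Kitson, on realising a prescribed tree decomposition by the monochrome subgraphs of a framework in $\ell_\infty^d$, is answered negatively for every $d\geq3$. For large $d$, almost no decomposition of any graph is realisable.
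\end{abstract}

\maketitle

\section{Introduction}

Suppose that the bars of a framework in $\bR^d$ are measured in a norm whose unit ball is a polytope. Each bar then has a colour, namely the pair of opposite facets towards which it points, and infinitesimal rigidity can be read from the coloured graph. In the plane, a graph has a minimally rigid (\emph{isostatic}) placement exactly when it is an edge-disjoint union of two spanning trees \cite{Kit,KP}. Kitson and Schulze \cite{KS} proved symmetric versions of this result for quadrilateral unit balls. They construct placements whose monochrome subgraphs are spanning trees. In one step a bar is laid almost parallel to an extreme point of the unit ball, so that a small displacement decides its colour. In this article a similar device is applied to all the bars at once, in any dimension.

Three questions are addressed. The first is the conjecture of Dewar, Kitson and Nixon \cite[Section 3]{DKN} that $K_{2d}$ has a rigid placement in every $d$-dimensional normed space. It is known for normed planes \cite{Dew1}, for $\ell_q^d$ with $1<q<\infty$ \cite{DKN}, for the cylinder and hypercylinder norms \cite{KL}, and for $\ell_\infty^d$ (see \cite{Dew2}).

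The second concerns \emph{$d$-tree decompositions}, that is, ordered partitions $(T_1,\dots,T_d)$ of the edges of a graph into spanning trees. Following Kitson and Power \cite{KP}, it is expected that every simple graph with such a decomposition has an isostatic placement in $\ell_\infty^d$.

The third asks for more. Call a decomposition \emph{realisable} if some placement in $\ell_\infty^d$ has $T_k$ as its subgraph of colour $k$, for every $k$. Clinch and Kitson \cite{CK} proved that every $2$-tree decomposition of a simple graph is realisable. They asked whether this holds for $d\geq3$ \cite[Section 6]{CK}, noting that it would answer the second question.

\begin{theorem}\label{main}
Let $d\geq2$.
\begin{enumerate}[(A)]
\item Let $\|\cdot\|_\cP$ be a polyhedral norm on $\bR^d$ and let $n\geq2$. The following are equivalent.
\begin{enumerate}[(i)]
\item $K_n$ has a well-positioned, infinitesimally rigid placement in $(\bR^d,\|\cdot\|_\cP)$.
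\item $n\geq2d$.
\end{enumerate}
In particular, $K_{2d}$ has an isostatic placement.

\item Let $m,n\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $K_{m,n}$ has a well-positioned, infinitesimally rigid placement in $\ell_\infty^d$.
\item $mn\geq d(m+n-1)$.
\end{enumerate}

\item The following are equivalent.
\begin{enumerate}[(i)]
\item Every $d$-tree decomposition of every finite simple graph is realisable in $\ell_\infty^d$.
\item $d=2$.
\end{enumerate}

\item Let $G=(V,E)$ be a finite simple graph with $|V|\geq2$ which has a $d$-tree decomposition. The proportion of its $d$-tree decompositions that are realisable in $\ell_\infty^d$ is less than $(44/d)^{|E|}$.
\end{enumerate}
\end{theorem}

Part (A) settles the first question for all polyhedral norms. Its proof also applies to any norm whose dual ball has a complete flag of faces. Part (C) settles the third question in every dimension, and (D) shows that for $d\geq44$ every graph with a decomposition is a counterexample. Part (B) answers the second question for complete bipartite graphs. The first question for arbitrary norms, and the second for arbitrary graphs, are not decided here.

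Section \ref{sec:comb} contains the combinatorial constructions. The placements, and the proof of Theorem \ref{main}, are given in Section \ref{sec:geom}.

\section{Orders and tree decompositions}\label{sec:comb}

All graphs are finite and simple.

\subsection{Spanning systems of orders}

\begin{definition}
Let $<_0,\dots,<_{d-1}$ be linear orders on the vertices of a graph $G=(V,E)$. An edge is \emph{reversed} by $<_k$ if $<_k$ and $<_0$ order its ends differently. The \emph{level} of an edge is the least $k\in\{1,\dots,d-1\}$ for which it is reversed by $<_k$, and is $d$ if there is no such $k$. The orders form a \emph{spanning system} if, for each $k=1,\dots,d$, the edges of level $k$ form a connected spanning subgraph.
\end{definition}

The next lemma produces the classical partition of $K_{2d}$ into double stars. As in the bracing operation of \cite{DKN}, two vertices are used for each dimension.

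\begin{lemma}\label{orders}
If $n\geq2d$ then $K_n$ has a spanning system of $d$ orders.
\end{lemma}

\begin{proof}
Label the vertices so that
\[a_1<_0a_2<_0\dots<_0a_{n-d}<_0b_d<_0\dots<_0b_2<_0b_1.\]
For $1\leq k\leq d-1$ put
\[A=\{a_i:i\leq k\},\quad A'=\{a_i:i>k\},\quad B=\{b_i:i\leq k\},\quad B'=\{b_i:i>k\}.\]
In $<_0$ these blocks occur in the order $A,A',B',B$. Define $<_k$ by listing them in the order $A',B,A,B'$ and using $<_0$ inside each block. Then $<_k$ reverses exactly the edges between $A$ and $A'$, between $B$ and $B'$, and between $A$ and $B$.

It follows that for $i<j$ the edge $a_ia_j$ has level $\min\{i,d\}$ and the edge $b_ib_j$ has level $i$. For all $i,j$ the edge $a_ib_j$ has level $\min\{\max\{i,j\},d\}$. Hence, for $1\leq k\leq d$, the edges of level $k$ include
\[a_kb_k,\qquad a_ka_j,\ b_kb_j\quad(j>k),\qquad a_kb_j,\ b_ka_j\quad(j<k).\]
These form a spanning tree.
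\end{proof}

\subsection{A decomposition built on triples}

Suppose a graph has a $d$-tree decomposition. Add a new vertex with $d$ neighbours and put one new edge in each tree. This \emph{$0$-extension} gives another $d$-tree decomposition.

\begin{definition}\label{bad}
Let $d\geq3$. Starting from a $d$-tree decomposition of $K_{2d}$, apply $0$-extensions until the vertex set $V_0$ has more than $2^d$ elements. Then, for every $k\in\{1,\dots,d\}$ and every ordered triple $(a,b,c)$ of distinct vertices of $V_0$, apply a $0$-extension as follows. The new vertex $v=v(k;a,b,c)$ is joined to $a$, $b$, $c$ and to $d-3$ other vertices of $V_0$, and $vb$ is put in $T_k$. The resulting decomposition is denoted $\mathcal{T}_d$.
\end{definition}

Note that neither $va$ nor $vc$ belongs to $T_k$.

\subsection{Counting decompositions}

The following result is due to Gurvits \cite{Gur}.

\begin{theorem}\label{gurvits}
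Let $F$ be a homogeneous polynomial of degree $m$ in $z_1,\dots,z_m$ with non-negative coefficients. Suppose that $F(z)\neq0$ whenever every $z_i$ has positive real part. Then the coefficient of $z_1\cdots z_m$ in $F$ is at least
\[\frac{m!}{m^m}\,\inf_{z_1,\dots,z_m>0}\frac{F(z)}{z_1\cdots z_m}.\]
\end{theorem}

Applying it to a spanning tree polynomial is a standard use of the capacity method.

\begin{lemma}\label{many}
A graph with $m\geq1$ edges which has a $d$-tree decomposition has at least $d^m\exp(-m)$ of them.
\end{lemma}

\begin{proof}
Let the graph have $n$ vertices, so that $m=d(n-1)$. Let $b_e\in\bR^{n-1}$ be the signed incidence vector of the edge $e$, with one vertex coordinate deleted. Put $L(z)=\sum_ez_eb_eb_e^{T}$. By the matrix-tree theorem,
\[g(z):=\det L(z)=\sum_{T}\prod_{e\in T}z_e,\]
where $T$ runs over the spanning trees. The number of $d$-tree decompositions is the coefficient of $\prod_ez_e$ in $g^d$.

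If every $z_e$ has positive real part then so does $\xi^*L(z)\xi$ for all $\xi\neq0$, and so $g(z)\neq0$. Thus Theorem \ref{gurvits} applies to $g^d$.

Now let every $z_e$ be positive and set $c_e=\sqrt{z_e}\,L(z)^{-1/2}b_e$. Then $\sum_ec_ec_e^T$ is the identity matrix, so $\sum_e\|c_e\|_2^2=n-1$. For a spanning tree $T$, Hadamard's inequality gives
\[\frac{\prod_{e\in T}z_e}{g(z)}=\det(c_e:e\in T)^2\leq\prod_{e\in T}\|c_e\|_2^2.\]
Multiply these inequalities over the trees of one decomposition. By the inequality of arithmetic and geometric means,
\[\frac{\prod_ez_e}{g(z)^d}\leq\prod_e\|c_e\|_2^2\leq\Big(\frac{n-1}{m}\Big)^m=d^{-m}.\]
The result follows since $m!/m^m\geq\exp(-m)$.
\end{proof}

\section{Frameworks in $(\bR^d,\|\cdot\|_\cP)$}\label{sec:geom}

Let $\|\cdot\|_\cP$ be a norm on $\bR^d$ with unit ball $\cP$, and let $\cP^\circ\subset(\bR^d)^*$ be the dual unit ball. A \emph{support functional} of $x$ is an element of $\cP^\circ$ which maximises $f(x)$.

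A \emph{placement} of $G=(V,E)$ is an injective map $p:V\to\bR^d$. It is \emph{well-positioned} if $p(v)-p(w)$ has a unique support functional $\varphi_{vw}$ for every edge $vw$. A norm is differentiable almost everywhere, so well-positioned placements are dense. An \emph{infinitesimal flex} of such a placement is a map $u:V\to\bR^d$ with
\[\varphi_{vw}(u(v)-u(w))=0\qquad\text{for all }vw\in E.\]

If $\cP$ is a polytope then the trivial flexes are the constant maps \cite{Kit}. So $(G,p)$ is \emph{infinitesimally rigid} when all its flexes are constant. This requires
\begin{equation}\label{count}
|E|\geq d(|V|-1),
\end{equation}
and an infinitesimally rigid framework is isostatic exactly when equality holds.

Write $x^k$ for the $k$th coordinate of $x\in\bR^d$. In $\ell_\infty^d$, a vector $x$ has \emph{colour} $k$ if $|x^k|>|x^l|$ for all $l\neq k$. A placement is well-positioned when every edge vector has a colour, and small perturbations do not change these colours. A map $u$ is then a flex if and only if, for each $k$, the function $u^k$ is constant along the edges of colour $k$. Hence the framework is infinitesimally rigid if and only if all $d$ monochrome subgraphs are connected and spanning (cf.\ \cite{Kit,KP}).

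\subsection{Placements along a flag}

A \emph{complete flag} of $\cP^\circ$ is a chain of faces
\[\cP^\circ=Q_0\supset Q_1\supset\dots\supset Q_d,\qquad\dim Q_k=d-k.\]
Every polytope has one.

\begin{proposition}\label{flag}
Suppose that $\cP^\circ$ has a complete flag and that $G$ has a spanning system of $d$ orders. Then $G$ has a well-positioned placement in $(\bR^d,\|\cdot\|_\cP)$ whose only infinitesimal flexes are constant.
\end{proposition}

\begin{proof}
For $0\leq k\leq d-1$, the face $Q_{k+1}$ has codimension one in $Q_k$. So there is $z_k\in\bR^d$ such that $f\mapsto f(z_k)$ attains its maximum over $Q_k$ exactly on $Q_{k+1}$. Let $W_k$ be the linear span of $Q_k$.

The face $Q_1$ lies in the affine hyperplane $\Pi=\{f:f(z_0)=\|z_0\|_\cP\}$, which misses the origin. Hence $W_0=W_1=(\bR^d)^*$, and $\dim W_k=d-k+1$ for $k\geq1$. For $1\leq k\leq d-1$, the set $W_{k+1}\cap\Pi$ is the affine hull of $Q_{k+1}$, on which $f(z_k)$ is constant. Therefore
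\begin{equation}\label{meet}
Q_k\cap W_{k+1}=Q_{k+1}\qquad(1\leq k\leq d-1).
\end{equation}

For an edge $e=vw$ with $v<_0w$, and any function $x$ on $V$, write $x(e)=x(w)-x(v)$. Let $\partial e\in\bR^V$ have entry $1$ at $w$, entry $-1$ at $v$, and zeros elsewhere. Let $U\subset\bR^V$ consist of the vectors with sum zero. The vectors $\partial e$ of a connected spanning subgraph span $U$.

Let $E_k$ be the set of edges of level at least $k$, so that $E_0=E_1=E$. Call a map $q:V\to\bR^d$ \emph{$k$-good} if the following holds. Whenever $f_e\in Q_k$ is chosen to maximise $f(q(e))$ over $Q_k$, for each $e\in E_k$, the tensors $f_e\otimes\partial e$ span $W_k\otimes U$.

Since $Q_d$ is a single non-zero functional and $E_d$ is connected and spanning, every map is $d$-good. Suppose that $0\leq k\leq d-1$ and that $q$ is $(k+1)$-good. Choose $y_k:V\to\bR$ strictly increasing with respect to $<_k$ and put
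\[q_\epsilon(v)=y_k(v)z_k+\epsilon q(v).\]
The claim is that $q_\epsilon$ is $k$-good for all small $\epsilon>0$.

If not, there is a sequence $\epsilon\to0$ with maximisers $f_e^\epsilon\in Q_k$, $e\in E_k$, whose tensors fail to span $W_k\otimes U$. Pass to a subsequence so that $f_e^\epsilon\to f_e\in Q_k$. Spanning is an open condition, so the tensors $f_e\otimes\partial e$ also fail to span $W_k\otimes U$. Each $f_e$ maximises $y_k(e)f(z_k)$ over $Q_k$. There are two kinds of edge.

\textbf{Case (1).} Suppose $e\in E_{k+1}$. Then $e$ is not reversed by $<_k$, so $y_k(e)>0$ and $f_e\in Q_{k+1}$. For any $h\in Q_{k+1}$,
\[y_k(e)f_e^\epsilon(z_k)+\epsilon f_e^\epsilon(q(e))\geq y_k(e)h(z_k)+\epsilon h(q(e)).\]
Since $f_e^\epsilon(z_k)\leq h(z_k)$, this gives $f_e^\epsilon(q(e))\geq h(q(e))$. So $f_e$ maximises $f(q(e))$ over $Q_{k+1}$. As $q$ is $(k+1)$-good, the tensors of these edges span $W_{k+1}\otimes U$. For $k=0$ this is already a contradiction.

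\textbf{Case (2).} Suppose $k\geq1$ and $e$ has level $k$. Then $y_k(e)<0$, so $f_e$ minimises $f(z_k)$ over $Q_k$. Thus $f_e\notin Q_{k+1}$ and, by \eqref{meet}, $f_e$ has non-zero image in the one-dimensional space $W_k/W_{k+1}$. The edges of level $k$ form a connected spanning subgraph, so their tensors span $(W_k/W_{k+1})\otimes U$.

Together the two cases show that the tensors $f_e\otimes\partial e$ span $W_k\otimes U$. This contradiction proves the claim, and by descending induction there is a $0$-good map.

The set of $0$-good maps is open. Indeed, if a convergent sequence of maps has non-spanning choices of support functionals, then a subsequence of these choices converges to a non-spanning choice for the limit map. So there is a well-positioned $0$-good placement. Any flex $u$ of it is annihilated by all of $(\bR^d)^*\otimes U$, and is therefore constant.
\end{proof}

\begin{remark}
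Proposition \ref{flag} does not require $\cP$ to be a polytope. For example, it applies if $\cP$ agrees with a polytope near one vertex of that polytope, since $\cP^\circ$ then has a $(d-1)$-dimensional polytope as a face. By Lemma \ref{orders}, $K_{2d}$ is rigid for all such norms.
\end{remark}

\subsection{Placing a vertex in $\ell_\infty^d$}

Fix points $x_1,\dots,x_r\in\bR^d$, signs $\sigma_1,\dots,\sigma_d\in\{1,-1\}$, and positive integers $r_1,\dots,r_d$ with sum $r$. An \emph{assignment} is a map $c:\{1,\dots,r\}\to\{1,\dots,d\}$ which takes each value $k$ exactly $r_k$ times. Its \emph{weight} is $\sum_j\sigma_{c(j)}x_j^{c(j)}$. Distinct assignments give distinct linear forms in the coordinates. So for generic points there is a unique assignment of maximum weight.

The next lemma is a form of transportation duality, familiar from tropical convexity \cite{DS}.

\begin{lemma}\label{assign}
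If $c$ is the unique assignment of maximum weight, then there is a non-empty open set of points $y$ such that $x_j-y$ has colour $c(j)$ for every $j$.
\end{lemma}

\begin{proof}
Put $w_{jk}=\sigma_kx_j^k$. Give the arc $(k,l)$ of the complete digraph on $\{1,\dots,d\}$ the length
\[\lambda_{kl}=\min\{w_{jk}-w_{jl}:c(j)=k\}.\]
Every directed cycle has positive length. Otherwise, moving one minimising index along each of its arcs would give a different assignment of no smaller weight.

Shorten all arcs slightly, keeping cycle lengths positive, and let $\mu_k$ be the resulting distance from $1$ to $k$. Then $\mu_l-\mu_k<\lambda_{kl}$ for all $k\neq l$. Hence
\[\mu_{c(j)}+w_{j\,c(j)}>\mu_l+w_{jl}\qquad\text{for all }l\neq c(j).\]
Set $y^k=-\sigma_k(T+\mu_k)$ with $T$ large. Then $|x_j^k-y^k|=T+\mu_k+w_{jk}$, so the colours are as stated. They persist in a neighbourhood of $y$.
\end{proof}

In particular, a new vertex with at least $d$ generically placed neighbours can be placed generically so that it meets an edge of every colour. This preserves infinitesimal rigidity.

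\begin{proposition}\label{bip}
Let $1\leq s\leq d-1$ and $t=\lceil d(d-1)/s\rceil$. Then $K_{d+s,\,d+t}$ has a well-positioned, infinitesimally rigid placement in $\ell_\infty^d$.
\end{proposition}

\begin{proof}
Colours are read modulo $d$, and $\langle j\rangle\in\{0,\dots,d-1\}$ denotes the residue of $j$. Let $M=3d^3$. Place the side of size $d+s$ at a very small generic perturbation of the points $h_1,\dots,h_d,g_1,\dots,g_s$ defined by
\[h_j^j=M,\qquad h_j^i=\langle j-i\rangle^2\quad(i\neq j),\qquad g_l=(-M,\dots,-M).\]
Before perturbation, an assignment $c$ has weight $M\,N(c)+R(c)$, where
\[N(c)=\sum_{j:\,c(h_j)=j}\sigma_j-\sum_l\sigma_{c(g_l)}\]
and $R(c)$ is an integer with $|R(c)|\leq d^3$. So the assignment of maximum weight maximises $N$ and, subject to this, maximises $R$. The vertices of the other side are of two types, and each is placed by Lemma \ref{assign}.

\textbf{Type (1).} For each colour $i$, take all signs positive, $r_i=s+1$, and $r_k=1$ for $k\neq i$. Then $N$ is largest exactly when $c(h_j)=j$ for all $j$, which forces $c(g_l)=i$ for all $l$. The new vertex is joined in colour $i$ to $h_i,g_1,\dots,g_s$. This accounts for $d$ vertices.

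\textbf{Type (2).} List the $d(d-1)$ pairs $(i,j)$ with $j\neq i$, ordered first by $i=1,\dots,d$ and then by $\langle j-i\rangle$. Cover the list by $t$ blocks of $s$ consecutive pairs. The first $t-1$ blocks are taken one after another from the start, and the last consists of the final $s$ pairs.

A block consists of $\alpha\geq1$ pairs with first entry $i$, followed by $\beta=s-\alpha\geq0$ pairs with first entry $i+1$. Let $J$ be its set of second entries. If $\beta=0$ then $|J|=s$ and $i\notin J$. If $\beta>0$ then $s\leq d-2$, because for $s=d-1$ each block has a single first entry. In that case the values of $\langle j-i\rangle$ are
\[d-\alpha,\dots,d-1\quad\text{for the first $\alpha$ pairs},\qquad 2,\dots,\beta+1\quad\text{for the others}.\]
Since $\beta+1<d-\alpha$, again $|J|=s$, and $i,i+1\notin J$.

Take $\sigma_k=-1$ for $k\in J$ and $\sigma_k=1$ otherwise. Take $r_i=\alpha+1$, $r_{i+1}=\beta+1$, and all other $r_k=1$. Then $N\leq d$. Equality holds exactly when $c(h_j)=j$ for all $j\notin J$ and the $s$ points $g_l$ occupy the $s$ colours in $J$. Of the points $h_j$ with $j\in J$, exactly $\alpha$ then receive colour $i$ and $\beta$ receive colour $i+1$.

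If $\beta>0$, then on these assignments $R$ differs by a constant from
\[\sum_{j\in J:\,c(h_j)=i}\big(2\langle j-i\rangle-1\big).\]
So colour $i$ goes to the $\alpha$ indices with the largest values of $\langle j-i\rangle$. Whether or not $\beta>0$, it follows that for every pair $(i',j)$ in the block the new vertex is joined in colour $i'$ to both $h_{i'}$ and $h_j$.

Now fix a colour $i$. The vertices of type (1) connect $h_i$ to every $g_l$ in this colour, and those of type (2) connect $h_i$ to every other $h_j$. Each of the $d+t$ new vertices meets an edge of colour $i$. Thus every monochrome subgraph is connected and spanning.
\end{proof}

\subsection{Restrictions on framework colourings}

\begin{proposition}\label{unreal}
For $d\geq3$, the decomposition $\mathcal{T}_d$ is not realisable in $\ell_\infty^d$.
\end{proposition}

\begin{proof}
Suppose that $p$ realises $\mathcal{T}_d$. After a small perturbation, the vector between any two distinct vertices has a colour. Write $a\prec_kb$ if $p(b)-p(a)$ has colour $k$ and positive $k$th coordinate. The vectors with these two properties are closed under addition, so $\prec_k$ is transitive.

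As in the Erd\H{o}s--Szekeres argument, assign to $b\in V_0$ the set
\[S(b)=\{k:a\prec_kb\text{ for some }a\in V_0\}.\]
Since $|V_0|>2^d$, there are distinct $b,c\in V_0$ with $S(b)=S(c)$. Label them so that $b\prec_kc$ for some $k$. Then $k\in S(c)=S(b)$, so $a\prec_kb\prec_kc$ for some $a\in V_0$.

Let $v=v(k;a,b,c)$. The edge $vb$ has colour $k$, so either $b\prec_kv$ or $v\prec_kb$. In the first case $a\prec_kv$, and in the second $v\prec_kc$. Thus $va$ or $vc$ has colour $k$, contrary to Definition \ref{bad}.
\end{proof}

The last proposition uses the well-known fact that a vertex of a Minkowski sum of polytopes determines its summands.

\begin{proposition}\label{few}
Let $G=(V,E)$ have $n\geq2$ vertices and $m=d(n-1)$ edges. The well-positioned placements of $G$ in $\ell_\infty^d$ induce at most $16^m$ different edge colourings.
\end{proposition}

\begin{proof}
For a well-positioned placement $p$, define a linear functional on maps $x:V\to\bR^d$ by
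\[\Phi_p(x)=\sum_{vw\in E}\varphi_{vw}(x(v)-x(w))=\sum_{v\in V}\ \sum_{w:\,vw\in E}\varphi_{vw}(x(v)).\]
Suppose that $p'$ is another, with support functionals $\varphi'_{vw}$, and that $\Phi_{p'}=\Phi_p$. Evaluating at $p$ gives
\[\sum_{vw\in E}\varphi'_{vw}(p(v)-p(w))=\sum_{vw\in E}\|p(v)-p(w)\|_\infty.\]
Each term on the left is at most the corresponding term on the right. So every $\varphi'_{vw}$ supports $p(v)-p(w)$, and hence equals $\varphi_{vw}$. Thus $\Phi_p$ determines the colouring.

In turn, $\Phi_p$ is determined by the multisets $\{\varphi_{vw}:vw\in E\}$, one for each vertex $v$. Their elements are among the $2d$ signed coordinate functionals. So the number of possibilities is at most
\[\prod_{v\in V}\binom{\deg v+2d-1}{2d-1}\leq2^{\,2m+(2d-1)n}.\]
Since $G$ is simple, $d(n-1)\leq\binom n2$ and so $n\geq2d$. Therefore $(2d-1)n=2m+2d-n\leq2m$, which gives the bound.
\end{proof}

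\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
(A) If (i) holds then \eqref{count} gives $\binom n2\geq d(n-1)$, that is, $n\geq2d$. Conversely, $\cP^\circ$ is a polytope and so has a complete flag. Thus (ii) implies (i) by Lemma \ref{orders} and Proposition \ref{flag}. For $n=2d$ equality holds in \eqref{count}, so the placement is isostatic.

(B) The implication (i)$\Rightarrow$(ii) is \eqref{count}. For the converse, rewrite (ii) as
\[(m-d)(n-d)\geq d(d-1).\]
If $m,n\leq d$ then the left side is at most $(d-1)^2$. It follows that $m,n>d$.Assume that $m\leq n$, and put $s=\min\{m-d,d-1\}$ and $t=\lceil d(d-1)/s\rceil$. If $s=m-d$ then the displayed inequality gives $n\geq d+t$. Otherwise $t=d$ and $n\geq m\geq2d=d+t$. So $K_{m,n}$ contains $K_{d+s,\,d+t}$, which has a rigid placement by Proposition \ref{bip}. Perturb this placement to be generic. Each remaining vertex has at least $d$ neighbours in the subgraph, and these vertices can be added one at a time by Lemma \ref{assign}.

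(C) The implication (ii)$\Rightarrow$(i) is the theorem of Clinch and Kitson \cite{CK} stated in the introduction. The converse is Proposition \ref{unreal}.

(D) By Proposition \ref{few} and Lemma \ref{many}, the proportion is at most $(16\exp(1)/d)^{|E|}$, and $16\exp(1)<44$.
\end{proof}

Near the placement of $K_{2d}$ in (A), the map which records the edge lengths is linear and surjective. Hence every $d$-dimensional polyhedral normed space contains isometric copies of all the metrics in some non-empty open set of metrics on $2d$ points. A dimension count shows that $2d$ cannot be increased.

Parts (C) and (D) do not disprove the conjecture of Kitson and Power, because an isostatic placement needs only one realisable decomposition. They show that a proof for $\ell_\infty^d$ cannot start from an arbitrary decomposition. It must choose the decomposition together with the placement, as is done above for complete and complete bipartite graphs.

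\begin{thebibliography}{99}

\bibitem{CK} K.~Clinch and D.~Kitson, \emph{Constructing isostatic frameworks for the $\ell^\infty$ plane}, arXiv:1807.01050.

\bibitem{DS} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004), 1--27.

\bibitem{Dew1} S.~Dewar, \emph{Infinitesimal rigidity in normed planes}, SIAM J. Discrete Math. 34 (2020), 1205--1231.

\bibitem{Dew2} S.~Dewar, \emph{Uniquely realisable graphs in polyhedral normed spaces}, arXiv:2504.02139.

\bibitem{DKN} S.~Dewar, D.~Kitson and A.~Nixon, \emph{Which graphs are rigid in $\ell_p^d$?}, J. Global Optim. 83 (2022), 49--71.

\bibitem{Gur} L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.

\bibitem{Kit} D.~Kitson, \emph{Finite and infinitesimal rigidity with polyhedral norms}, Discrete Comput. Geom. 54 (2015), 390--411.

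\bibitem{KL} D.~Kitson and R.~H.~Levene, \emph{Graph rigidity for unitarily invariant matrix norms}, J. Math. Anal. Appl. 491 (2020), 124353.

\bibitem{KP} D.~Kitson and S.~C.~Power, \emph{Infinitesimal rigidity for non-Euclidean bar-joint frameworks}, Bull. Lond. Math. Soc. 46 (2014), 685--697.

\bibitem{KS} D.~Kitson and B.~Schulze, \emph{Symmetric isostatic frameworks with $\ell^1$ or $\ell^\infty$ distance constraints}, Electron. J. Combin. 23(4) (2016), P4.23.

\end{thebibliography}

\end{document}
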